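\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}

\begin{document}

\title[A Power Saving for Edge Choosability]{A Power Saving for Edge Choosability\\ of Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{list edge colouring conjecture, multigraph, fractional chromatic index, polynomial method, Alon--Tarsi number}


\begin{abstract}
A theorem of Kahn states that every loopless multigraph with fractional chromatic index $k$ is $(k+o(k))$-edge choosable.
We show that lists of size $k+O(k^{2/3}\log^2k)$ suffice, and that the same bound holds for the Alon--Tarsi number of the line graph.
Thus the List Edge Colouring Conjecture holds for all multigraphs up to an error with a power saving.

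The proof rests on a decomposition theorem: the edges can be partitioned into $O(k^{2/3})$ bipartite subgraphs whose maximum degrees sum to $k+O(k^{2/3}\log^2k)$.
\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite and have no loops, and parallel edges are allowed throughout.
The number of edges of $G$ joining $u$ and $v$ is $\mu_G(u,v)$, and the number of edges with both ends in $U$ is $e_G(U)$.
For $f:E(G)\to\mathbb N$, the graph $G$ is \emph{$f$-edge choosable} if, whenever each edge $e$ is given a list of $f(e)$ colours, a proper edge colouring can be chosen from the lists.
The least constant $f$ with this property is the \emph{list chromatic index} $\ch'(G)$.
The \emph{fractional chromatic index} is
\[
\kappa(G)=\max\Big\{\Delta(G),\ \max_{|U|\ge3\text{ odd}}\frac{2e_G(U)}{|U|-1}\Big\},
\]
and $\kappa(G)\le\chi'(G)\le\ch'(G)$.
We write $\log$ for the logarithm to base $2$.

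The List Edge Colouring Conjecture asserts that $\ch'(G)=\chi'(G)$ for every graph.
Galvin \cite{Galvin} proved it for bipartite graphs.
Ellingham and Goddyn \cite{ElGo} proved it for $k$-regular $k$-edge colourable planar graphs, using the polynomial method of Alon and Tarsi \cite{AloTar}.
Goddyn and Spencer \cite{GoSp} summed several coefficients at once to show that a planar cubic graph with few cut-edges needs few lists of size $4$.
See \cite{Jafari} for recent progress on complete graphs.
In these algebraic results the structure of the graph is what keeps a signed count of colourings from vanishing.

For general graphs one asks how much longer than $\chi'(G)$ the lists need to be.
If $G$ is simple, then H\"aggkvist and Janssen \cite{HJ} bound the excess by $\Delta^{2/3+o(1)}$, and Molloy and Reed \cite{MR} bound it by $\Delta^{1/2+o(1)}$.
With parallel edges, small odd sets $U$ may determine $\kappa(G)$, and less is known.
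Borodin, Kostochka and Woodall \cite{BKW} proved that $\ch'(G)\le\frac32\Delta(G)$.
The closest earlier result to ours is the theorem of Kahn \cite{Kahn} that $\ch'(G)=(1+o(1))\kappa(G)$ as $\kappa(G)\to\infty$.
We know of no published bound for all graphs of the form $\kappa+O(\kappa^{1-c})$ with $c>0$.

Here we prove such a bound, and we prove it for the quantity $\at(G)$ which the polynomial method provides (see Section~\ref{sec:poly}).
This quantity is at least the Alon--Tarsi number of the line graph of $G$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, if $k\ge2$ and $G$ is a graph with $\kappa(G)\le k$, then
\[
\ch'(G)\le\at(G)\le k+Ck^{2/3}\log^2k .
\]
\end{theorem}

The bound depends neither on the order of $G$ nor on its edge multiplicities.
It does not settle the conjecture, and for the list chromatic index of simple graphs it is weaker than \cite{MR}.
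We deduce it from the following statement, in which lists do not appear.

\begin{theorem}\label{thm:decomp}
There is an absolute constant $C$ such that, if $k\ge2$ and $\kappa(G)\le k$, then $E(G)$ can be partitioned into at most $Ck^{2/3}$ bipartite subgraphs whose maximum degrees sum to at most $k+Ck^{2/3}\log^2k$.
\end{theorem}

Section~\ref{sec:comments} shows that some positive power of $k$ is unavoidable in Theorem~\ref{thm:decomp}.

\section{The Polynomial Method}\label{sec:poly}

Fix a linear order on $E(G)$ and an indeterminate $x_e$ for each edge.
As in \cite{GoSp}, the \emph{edge monomial} of $G$ is
\[
\epsilon(G)=\prod_{v\in V(G)}\ \prod_{\substack{e<e'\\ e,e'\text{ incident with }v}}(x_e-x_{e'}).
\]
Changing the order can change only its sign.

\begin{lemma}[\cite{AloTar}]\label{lem:CN}
If $\epsilon(G)$ has a nonzero term in which every $x_e$ has exponent less than $f(e)$, then $G$ is $f$-edge choosable.
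\end{lemma}

Let $\at(G)$ be the least $K$ such that $\epsilon(G)$ has a nonzero term with all exponents less than $K$.
Then $\ch'(G)\le\at(G)$.
If $G$ is a subgraph of $G'$, then $\epsilon(G)$ divides $\epsilon(G')$, so $\at(G)\le\at(G')$.

Suppose that $G$ is $k$-regular, and let $\varphi:E(G)\to[k]=\{1,\dots,k\}$ be a proper edge colouring.
Reading the colours at a vertex in the order of the edges gives a permutation of $[k]$.
The \emph{sign} $\sgn(\varphi)$ is the product of the signs of these permutations.
For an edge weighting $w:E(G)\to\{0,1,\dots\}$ we define
\[
\Phi_w(z_1,\dots,z_k)=\sum_\varphi\sgn(\varphi)\prod_{e\in E(G)}z_{\varphi(e)}^{w(e)},
\]
where $\varphi$ ranges over the proper colourings.
Thus $\Phi_0$ is the signed count used in \cite{ElGo}, while $\Phi_w$ also records the weight of each colour class.
The next lemma says that this extra information costs $w(e)$ extra colours on the edge $e$.
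Like the method of \cite{GoSp}, it tests many coefficients of $\epsilon(G)$ together.

\begin{lemma}\label{lem:weights}
If $G$ is $k$-regular and $\Phi_w$ is not the zero polynomial, then $\epsilon(G)$ has a nonzero term in which every $x_e$ has exponent less than $k+w(e)$.
\end{lemma}

\begin{proof}
Choose distinct nonzero reals $z_1,\dots,z_k$ with $\Phi_w(z_1^{-1},\dots,z_k^{-1})\ne0$, and let $\gamma_i=\prod_{j\ne i}(z_i-z_j)^{-1}$.
By Lagrange interpolation, $\sum_i\gamma_iz_i^a=0$ for $0\le a\le k-2$.
For any map $\varphi:E(G)\to[k]$, let $\epsilon_\varphi$ be the value of $\epsilon(G)$ at $x_e=z_{\varphi(e)}$.
We evaluate in two ways the sum
\[
S=\sum_{\varphi:E(G)\to[k]}\epsilon_\varphi\prod_e\gamma_{\varphi(e)}\,z_{\varphi(e)}^{-k-w(e)} .
\]

Let $n=|V(G)|$ and $P=\prod_{i<j}(z_i-z_j)$.
If $\varphi$ is not proper, then $\epsilon_\varphi=0$.
If $\varphi$ is proper, then $\epsilon_\varphi=\sgn(\varphi)P^n$ and each colour is used $n/2$ times.
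Hence
\[
S=P^n\prod_i(\gamma_iz_i^{-k})^{n/2}\;\Phi_w(z_1^{-1},\dots,z_k^{-1})\ne0 .
\]
On the other hand, a term $\alpha\prod_ex_e^{a_e}$ of $\epsilon(G)$ contributes
\[
\alpha\prod_e\sum_i\gamma_iz_i^{a_e-k-w(e)}
\]
to $S$.
Since $a_e\le2k-2$ for all $e$, this vanishes if some $a_e\ge k+w(e)$.
Some term contributes a nonzero amount, and it is the term required.
\end{proof}

The following is a form of Glynn's congruence \cite{Glynn} for the coefficients of the $(p-1)$st power of a determinant.
We give a direct proof.

\begin{lemma}\label{lem:glynn}
If $p$ is prime and $B$ is a $(p-1)$-regular bipartite graph, then the signs of the proper colourings $E(B)\to[p-1]$ have a nonzero sum.
\end{lemma}

\begin{proof}
Let $m=p-1$, and let each side of $B$ have $n$ vertices.
Put $X_i=\{i\}\times[m]$ and $X=X_1\cup\dots\cup X_n$.
On either side of $B$, the pair $(i,a)$ stands for the $a$th edge at the $i$th vertex.
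So $B$ is described by a permutation $\tau$ of $X$, which takes the left name of each edge to its right name.

For $c:X\to[m]$, let $A(c)$ be the product of the signs of the maps $a\mapsto c(i,a)$, where a map which is not bijective has sign $0$.
For every permutation $\tau$ of $X$ define
\[
g(\tau)=\sgn(\tau)\sum_cA(c\tau)A(c).
\]
The sum in the lemma is $\pm g(\tau)$, so it suffices to show that $g(\tau)\equiv(m!)^n\pmod p$ for all $\tau$.

Let $\Gamma$ be the group of permutations preserving every $X_i$.
For $\gamma\in\Gamma$ we have $A(c\gamma)=\sgn(\gamma)A(c)$.
Therefore $g(\gamma)=(m!)^n$ and $g(\gamma\tau)=g(\tau\gamma)=g(\tau)$.

Let $y\notin X_i$.
Any map $X\to[m]$ repeats a value on the $m+1$ points of $X_i\cup\{y\}$.
Hence $\sum_\sigma\sgn(\sigma)A(c\tau\sigma)=0$, where $\sigma$ ranges over the permutations of these points.
We multiply by $\sgn(\tau)A(c)$, sum over $c$, and group the permutations $\sigma$ into cosets of the symmetric group on $X_i$.
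After division by $m!$ this gives
\begin{equation}\label{eq:exchange}
g(\tau)+\sum_{x\in X_i}g\big(\tau\circ(x\,y)\big)=0 .
\end{equation}

Put $a_i=|\tau(X_i)\cap X_i|$.
We use downward induction on $(a_1,\dots,a_n)$ in lexicographic order.
If every $a_i=m$, then $\tau\in\Gamma$ and we are done.
Otherwise let $i$ be least with $a_i<m$, and choose $y\notin X_i$ with $\tau(y)\in X_i$.
Then $y\notin X_1\cup\dots\cup X_{i-1}$.
For the $a_i$ points $x\in X_i$ with $\tau(x)\in X_i$, we have $\tau\circ(x\,y)\in\Gamma\tau$.
For the other $m-a_i$ points, replacing $\tau$ by $\tau\circ(x\,y)$ increases $a_i$ and preserves $a_1,\dots,a_{i-1}$.
By \eqref{eq:exchange} and induction,
\[
(1+a_i)\,g(\tau)\equiv-(m-a_i)(m!)^n\equiv(1+a_i)(m!)^n\pmod p .
\]
Since $1\le1+a_i<p$, the result follows.
\end{proof}

We can now combine bipartite graphs at a small cost.
H\"aggkvist and Janssen \cite{HJ} also combined bipartite pieces within the polynomial method, by a different argument.

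\begin{corollary}\label{cor:glue}
Suppose that $E(G)$ is partitioned into bipartite subgraphs $B_1,\dots,B_r$ with maximum degrees $d_1,\dots,d_r\ge1$. Then
\[
\at(G)\le\sum_{i=1}^r(d_i+\log d_i+1).
\]
\end{corollary}

\begin{proof}
By Bertrand's postulate, for each integer $d\ge1$ there is a prime $p$ with $d/2\le p-1\le d$.
So $d$ is a sum of at most $\log d+1$ numbers of the form $p-1$.
Applying K\"onig's edge colouring theorem to each $B_i$, we partition $E(G)$ into spanning bipartite subgraphs $C_0,\dots,C_s$ with $\Delta(C_j)\le m_j$.
Here each $m_j+1$ is prime, $k:=\sum m_j=\sum d_i$, and $s<\sum(\log d_i+1)$.

Take two disjoint copies of $G$.
For each $j$ and $v$, join the two copies of $v$ by $m_j-d_{C_j}(v)$ new edges.
Let $\hat C_j$ consist of the two copies of $C_j$ and the new edges added for $j$.
It is $m_j$-regular, and it is bipartite because we may reverse the bipartition on the second copy.
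The union $\hat G$ of the $\hat C_j$ is a $k$-regular graph containing $G$.
Let $n$ be its order.

Order the edges so that those of $\hat C_0$ come first, then those of $\hat C_1$, and so on.
Split $[k]$ into consecutive intervals $I_0,\dots,I_s$ with $|I_j|=m_j$.
Let $w(e)=j$ for $e\in E(\hat C_j)$, and consider the coefficient of
\[
\prod_{j=0}^s\prod_{i\in I_j}z_i^{jn/2}
\]
in $\Phi_w$.
Every colour class is a perfect matching.
In a colouring which contributes to this coefficient, the classes of the colours in $I_0$ have weight $0$, so they lie in $\hat C_0$ and exhaust it.
The classes of the colours in $I_1$ have weight $n/2$, so they now lie in $\hat C_1$ and exhaust it.
Continuing, we see that the contributing colourings are exactly those which colour each $\hat C_j$ from $I_j$.

The sign of such a colouring is the product of the signs of its restrictions to the $\hat C_j$.
By Lemma~\ref{lem:glynn}, the coefficient is a product of nonzero integers.
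Lemma~\ref{lem:weights} gives $\at(G)\le\at(\hat G)\le k+s$.
\end{proof}

\section{Holes and Links}\label{sec:holes}

Let $H$ be properly edge coloured from a fixed set of colours.
For each colour missing at a vertex $u$, we place at $u$ a token of that colour, called a \emph{hole}.
For distinct colours $\alpha,\beta$, consider the spanning subgraph formed by the edges of these two colours.
An \emph{$\alpha\beta$-path} is a component of this subgraph which is a path, possibly a single vertex.
It carries exactly two holes with colours in $\{\alpha,\beta\}$, which we call \emph{partners}.
To \emph{switch} the path is to interchange $\alpha$ and $\beta$ on its edges and on these two holes.
The result is again a proper colouring with its holes, and no hole has changed its vertex.

We shall switch paths at random, as in the swap rounding of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}.
A switch affects only two holes, however long the path is.
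This is why our bounds do not depend on the order of the graph.
We need two standard tools.
The first is proved by the method of Beck and Fiala \cite{BF}.

\begin{lemma}\label{lem:round}
Suppose that each of finitely many items has a finite set of options, with a probability distribution on that set.
Suppose also that each option is charged to at most two members of a finite set of resources.
Then one option of positive probability can be chosen for each item so that, for each resource, the number of chosen options charged to it is within $4$ of its expected value.
\end{lemma}

\begin{proof}
Regard the probabilities as variables, and call a variable \emph{floating} if it lies strictly between $0$ and $1$.
Suppose that $F>0$ variables float.
At most $F/2$ items have a floating variable, and at most $2F/5$ resources have five or more.
As $F/2+2F/5<F$, we can vary the floating variables along a line, preserving the sums for these items and resources, until one of them reaches $0$ or $1$.
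Repeat until none floats.
The sum for a resource is unchanged until it has at most four floating variables, and thereafter it changes by at most $4$.
\end{proof}

\begin{lemma}[{\cite[Theorem 9.23]{OD}}]\label{lem:tail}
Let $Q$ be a polynomial of degree at most $2$ in independent uniform random signs, and let $\lambda\ge2\mathrm e$.
Then
\[
\Pr\big(|Q|>\lambda(\mathbb E\,Q^2)^{1/2}\big)\le\exp(-\lambda/\mathrm e).
\]
\end{lemma}

For the rest of this section, $k\ge2^{20}$ is real, $N=2^t\le k/2$ for some positive integer $t$, and
\begin{equation}\label{eq:params}
\lambda=14\ln k,\qquad\rho=8\lambda\sqrt N,\qquad b=10\rho\log k .
\end{equation}
Let $H$ be properly edge coloured with $N$ colours, so that there are $a_u=N-d_H(u)$ holes at $u$.
Let $R$ be a second graph on $V(H)$.
A \emph{link} is a pair of holes whose vertices are adjacent in $R$.
The next proposition fits about half of $R$, fractionally, into the holes.

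\begin{proposition}\label{prop:spread}
Let $m$ be a positive integer, and suppose that
\[
\mu_R(u,v)\le m\quad\text{and}\quad d_R(u)\le\min\{k,\,2m(a_u-b)\}
\]
for all vertices $u,v$.
Then, after a suitable sequence of switches, the holes can be given signs and the links nonnegative weights so that the following hold.
\begin{enumerate}
\item The two holes of a link of positive weight have the same colour and opposite signs.\label{s:colour}
\item The links between $u$ and $v$ have total weight at most $\mu_R(u,v)$.\label{s:pair}
\item For each hole $h$ at $u$, the total weight of the links containing $h$ is within $mb/a_u$ of $d_R(u)/(2a_u)$.\label{s:hole}
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis implies that $a_u\ge b$ for all $u$.
A link $\ell$ between $u$ and $v$ starts with the weight
\[
y_0(\ell)=\frac{\mu_R(u,v)}{2a_ua_v}.
\]

\emph{The rounds.}
Identify the colours with the vectors in $\{1,-1\}^t$.
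We perform $t+1$ rounds.
In round $i\le t$, for each two colours $\alpha,\beta$ which differ only in coordinate $i$, we toss an independent fair coin for each $\alpha\beta$-path and switch the path on heads.
Each hole lies on exactly one of these paths, so it has exactly one partner in this round.
Let $\sigma(h)$ be the $i$th coordinate of the colour of $h$ after the round.
For a link $\ell=\{h,h'\}$ we put
\[
y_i(\ell)=\begin{cases}0&\text{if $h$ and $h'$ are partners in round $i$,}\\
(1+\sigma(h)\sigma(h'))\,y_{i-1}(\ell)&\text{otherwise.}\end{cases}
\]
In round $t+1$ there are no switches and no partners.
Each hole $h$ receives a sign $\sigma(h)$ from its own coin, and
\[
y_{t+1}(\ell)=(1-\sigma(h)\sigma(h'))\,y_t(\ell).
\]
Round $i$ alters only the $i$th coordinates of the colours, so $y_{t+1}$ satisfies \eqref{s:colour}.
Also $0\le y_i\le2^iy_0$.

We follow the total weights of two kinds of \emph{families} of links.
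For vertices $u,v$, the family $\Lambda(u,v)$ consists of the links between $u$ and $v$.
For a hole $h$ and $q\in\{1,2,4,\dots,N\}$, the family $\Lambda(h,q)$ consists of the links from $h$ to holes at vertices $v$ with $q\le a_v<2q$.
Empty families are ignored.
Each link lies in three families.
Each family has at most $k^2$ links, and each hole lies in at most $k^2$ links.

For a family $\Lambda$, let $W_i=\sum_{\ell\in\Lambda}y_i(\ell)$ and $y^*=\max_{\ell\in\Lambda}y_0(\ell)$, and put
\[
r_i=\sqrt{W_i},\qquad s_i=\sqrt{2^{i-1}y^*}.
\]
Suppose that the outcomes of the rounds before round $i$ have been fixed.
Let $Q$ be the sum of $\sigma(h)\sigma(h')\,y_{i-1}(\{h,h'\})$ over the links of $\Lambda$ whose holes are not partners in round $i$.
Viewing the coins as signs, $Q$ is a linear combination of products of two distinct coins.
Each such product arises from at most four links, so
\[
\mathbb E\,Q^2\le4\sum_{\ell\in\Lambda}y_{i-1}(\ell)^2\le4s_i^2r_{i-1}^2 .
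\]
By Lemma~\ref{lem:tail}, the event $|Q|>2\lambda s_ir_{i-1}$ has probability at most $k^{-5}$.
It depends on at most $2k^2$ coins, and each coin affects at most $6k^2$ families.
Since $\mathrm ek^{-5}(12k^4+1)\le1$, the Lov\'asz Local Lemma \cite{EL} gives an outcome of round $i$ in which this event occurs for no family.
We fix such an outcome and go on to the next round.

Now $W_i$ is obtained from $W_{i-1}\pm Q$ by subtracting the weight of the links between partners.
Hence $r_i^2\le r_{i-1}^2+2\lambda s_ir_{i-1}$, and so $r_i\le r_{i-1}+\lambda s_i$.
A family $\Lambda(h,q)$ contains at most one link between partners, so for it we also have
\[
r_i^2\ge r_{i-1}^2-s_i^2-2\lambda s_ir_{i-1}.
\]
This implies that $r_i\ge r_{i-1}-(2\lambda+1)s_i$.
Indeed, we may assume that $r_{i-1}\ge(2\lambda+1)s_i$, and then the right side of the display is at least $r_{i-1}\big(r_{i-1}-(2\lambda+1)s_i\big)$.
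Finally $\sum_{i=1}^{t+1}s_i\le3.5\sqrt{Ny^*}$ and $3.5(2\lambda+1)\le8\lambda$.
Therefore
\begin{align}
\sqrt{W_{t+1}}-\sqrt{W_0}\,&\le\rho\sqrt{y^*}&&\text{for }\Lambda(u,v),\label{eq:upper}\\
\big|\sqrt{W_{t+1}}-\sqrt{W_0}\,\big|&\le\rho\sqrt{y^*}&&\text{for }\Lambda(h,q).\label{eq:both}
\end{align}

For $\Lambda(u,v)$ we have $W_0=\mu_R(u,v)/2$ and $y^*\le W_0/b^2$, so \eqref{eq:upper} gives
\begin{equation}\label{eq:pair}
W_{t+1}\le\tfrac12(1+\rho/b)^2\mu_R(u,v).
\end{equation}
For $\Lambda(h,q)$, where $h$ is at $u$, we have $y^*\le m/(a_uq)$.
Put
\[
D(u,q)=\frac{a_u}{m}W_0=\sum_{v:\,q\le a_v<2q}\frac{\mu_R(u,v)}{2m},\qquad X(h,q)=\frac{a_u}{m}W_{t+1}.
\]
Then $\sum_qD(u,q)=d_R(u)/(2m)\le a_u$, and \eqref{eq:both} gives
\begin{equation}\label{eq:hole}
\big|\sqrt{X(h,q)}-\sqrt{D(u,q)}\,\big|\le\rho/\sqrt q .
\end{equation}
Since the family is not empty, $q>b/2$, and so $\rho/q\le1/100$.

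\emph{Rescaling.}
Call $\Lambda(h,q)$ \emph{large} if $D(u,q)\ge2q$, and \emph{small} otherwise.
For each large family, we multiply the weights $y_{t+1}$ of its links by $\theta=D(u,q)/X(h,q)$.
By \eqref{eq:hole} we have $|\theta^{-1/2}-1|\le\rho/q$, and hence $|\theta-1|\le3\rho/q$.
If a link of this family has its other hole at $v$, then $a_v<2q\le D(u,q)\le a_u$.
So a link can be rescaled only from the end having strictly more holes.
In particular it is rescaled at most once, and by a factor within $6\rho/a_v$ of $1$, where $v$ is its other end.

The resulting weights still satisfy \eqref{s:colour}.
They satisfy \eqref{s:pair} by \eqref{eq:pair}, because $\rho/b\le1/200$ gives $(1+\rho/b)^2(1+6\rho/b)\le2$.

For \eqref{s:hole}, fix a hole $h$ at $u$ and multiply all weights by $a_u/m$.
We must show that the total weight at $h$ is within $b$ of $\sum_qD(u,q)$.
A large family $\Lambda(h,q)$ now has total weight exactly $D(u,q)$.
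For a small family, \eqref{eq:hole} gives
\[
|X(h,q)-D(u,q)|\le2\rho\sqrt{D(u,q)/q}+\rho^2/q\le4\rho .
\]
There are at most $t+1\le\log k$ values of $q$, so these errors sum to at most $0.4b$.
In particular, before rescaling, the small families at $h$ have total weight at most $1.4a_u$.
Rescaling from the other ends changes this total by at most $(6\rho/a_u)(1.4a_u)\le0.6b$.
This proves \eqref{s:hole}.
\end{proof}

\section{A Set of Bipartite Subgraphs}\label{sec:bip}

In this section we remove bipartite subgraphs from $G$ so as to halve $\kappa(G)$.
We use the following consequence of a theorem of Scheide \cite{Scheide} and of Chen, Yu and Zang \cite{CYZ}.
It also follows from the Goldberg--Seymour conjecture, proved in \cite{CJZ}.

\begin{lemma}\label{lem:GS}
Every graph $H$ satisfies $\chi'(H)\le\kappa(H)+\sqrt{\kappa(H)}+1$.
\end{lemma}

We write $\eta=\eta(k)=k^{2/3}\log^2k$.
All implied constants below are absolute.

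\begin{proposition}\label{prop:halve}
There are constants $c$ and $k_0$ with the following property.
If $k\ge k_0$ and $\kappa(G)\le k$, then $G$ has at most $k^{2/3}$ edge-disjoint bipartite subgraphs such that
\begin{enumerate}
\item their maximum degrees sum to at most $k/2+c\eta$, and
\item the graph $G'$ obtained by deleting their edges has $\kappa(G')\le k/2+c\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the power of $2$ with $k^{2/3}/2<N\le k^{2/3}$, and define $b$ by \eqref{eq:params}.
Then $b=O(k^{1/3}\log^2k)$, so $3b<N$ for large $k$.
Put $m=\lceil k/(2N-3b)\rceil$.
We have $m=O(k^{1/3})$, and
\begin{equation}\label{eq:sizes}
mN\le k/2+O(\eta),\qquad mb=O(\eta),\qquad m\sqrt N=O(\eta).
\end{equation}

\emph{Dividing the multiplicities.}
Define graphs $H$ and $R$ on $V(G)$ by
\[
\mu_G(u,v)=m\,\mu_H(u,v)+\mu_R(u,v),\qquad0\le\mu_R(u,v)<m .
\]
We regard $R$ as a subgraph of $G$, and each edge of $H$ as a bundle of $m$ parallel edges of $G$.
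Since $\kappa(H)\le k/m\le2N-3b$, Lemma~\ref{lem:GS} shows that $H$ has a proper edge colouring with $2N$ colours.
There are $A_u=2N-d_H(u)$ holes at $u$, and
\begin{equation}\label{eq:room}
d_R(u)\le k-m\,d_H(u)\le m(A_u-3b).
\end{equation}

\emph{Selecting half of the colours.}
Split the colours into $N$ pairs, and call one colour of each pair \emph{active}.
We apply Lemma~\ref{lem:round}.
The items are the $\alpha\beta$-paths with at least one edge, where $\{\alpha,\beta\}$ is one of the pairs.
The two options, equally likely, are to switch the path or not.
An option is charged to each end of the path at which it leaves the active colour of the pair missing.
A vertex which misses both colours of a pair always has one active hole from that pair.
We obtain a colouring in which the number $a_u$ of active holes at each vertex satisfies $|a_u-A_u/2|\le4$.

Let $H_1$ consist of the edges of $H$ with active colours, and let $H_2$ consist of the others.
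Then $a_u=N-d_{H_1}(u)$, and
\begin{equation}\label{eq:H2}
\chi'(H_2)\le N,\qquad d_{H_2}(u)=d_H(u)-N+a_u\le d_H(u)/2+4 .
\end{equation}
By \eqref{eq:room} we have $d_R(u)\le m(2a_u+8-3b)\le2m(a_u-b)$.
So Proposition~\ref{prop:spread} applies to $H_1$ and $R$, with the $N$ active colours.

\emph{Filling the holes.}
Take the colouring of $H_1$, the signs and the weights provided by that proposition.
We apply Lemma~\ref{lem:round} again, with the edges of $R$ as the items and the holes as the resources.
An edge joining $u$ and $v$ may choose a link between $u$ and $v$, with probability equal to the weight of the link divided by $\mu_R(u,v)$.
This option is charged to the two holes of the link.
With the remaining probability the edge chooses nothing.
This is a probability distribution, by part \eqref{s:pair} of Proposition~\ref{prop:spread}.

By part \eqref{s:hole}, the number of edges charged to a hole at $u$ is at most
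\[
\frac{d_R(u)/2+mb}{a_u}+4\le m+4 .
\]
Summing the corresponding lower bound over the $a_u\le N$ holes at $u$, we find that the subgraph $R'$ of edges which chose nothing satisfies
\begin{equation}\label{eq:R}
d_{R'}(u)\le d_R(u)/2+mb+4N .
\end{equation}

For each active colour $\alpha$, let $B_\alpha\subseteq G$ consist of the bundles of $H_1$ coloured $\alpha$, together with the edges of $R$ which chose a link of colour $\alpha$.
Each of these bundles is a component of $B_\alpha$, because its ends have no hole of colour $\alpha$.
Every other edge of $B_\alpha$ joins two vertices whose holes of colour $\alpha$ have opposite signs.
Thus $B_\alpha$ is bipartite and $\Delta(B_\alpha)\le m+4$.
By \eqref{eq:sizes}, the maximum degrees of these $N$ graphs sum to at most $k/2+O(\eta)$.

\emph{The remaining graph.}
The graph $G'$ consists of $R'$ and the bundles of $H_2$.
By \eqref{eq:sizes}, \eqref{eq:H2} and \eqref{eq:R},
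\[
d_{G'}(u)\le d_G(u)/2+4m+mb+4N\le k/2+O(\eta).
\]
Let $U$ be a set of odd size at least $3$.
If $|U|>\sqrt N$, then
\[
\frac{2e_{G'}(U)}{|U|-1}\le\Delta(G')\Big(1+\frac2{\sqrt N}\Big)\le k/2+O(\eta).
\]
Suppose that $|U|\le\sqrt N$.
We have $e_{H_2}(U)\le N(|U|-1)/2$ since $\chi'(H_2)\le N$, and $e_{R'}(U)\le m|U|(|U|-1)/2$ since $\mu_R<m$.
Hence
\[
\frac{2e_{G'}(U)}{|U|-1}\le mN+m\sqrt N\le k/2+O(\eta).
\]
Therefore $\kappa(G')\le k/2+O(\eta)$.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Increase $k_0$, if necessary, so that $k_0\ge2$ and $c\eta(x)\le x/10$ for $x\ge k_0$.
Put $k_1=k$.
For as long as $k_j\ge k_0$, apply Proposition~\ref{prop:halve} to the current graph with the parameter $k_j$, and put $k_{j+1}=k_j/2+c\eta(k_j)$.
Then $k_{j+1}\le0.6k_j$, so the process stops.
The final graph has maximum degree less than $k_0$, and we partition it greedily into at most $2k_0$ matchings.

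In the sums below, $j$ ranges over the steps performed.
The number of bipartite subgraphs is at most $2k_0+\sum_jk_j^{2/3}=O(k^{2/3})$.
Since $k_j/2+c\eta(k_j)=k_j-k_{j+1}+2c\eta(k_j)$, their maximum degrees sum to at most
\[
2k_0+k+2c\sum_j\eta(k_j)=k+O(\eta(k)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $G$ has an edge.
Let $B_1,\dots,B_r$ be the nonempty subgraphs given by Theorem~\ref{thm:decomp}.
Each has maximum degree at most $k$.
By Lemma~\ref{lem:CN} and Corollary~\ref{cor:glue},
\[
\ch'(G)\le\at(G)\le\sum_{i=1}^r\Delta(B_i)+r(\log k+1)\le k+O(k^{2/3}\log^2k).\qedhere
\]
\end{proof}

\section{Comments}\label{sec:comments}

By a theorem of Schauz \cite{Schauz}, the bound on $\at(G)$ also applies to online list edge colouring.
It applies to list total colouring as well, since colouring the vertices first removes at most two colours from the list of each edge.
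The exact list conjecture for total colourings has recently been disproved by Noel \cite{Noel}.

The exponent $\frac23$ comes from balancing two costs.
Each of the $N$ bipartite subgraphs costs at least one extra colour in Corollary~\ref{cor:glue}.
Each vertex is also given about $\sqrt N$ spare holes, worth about $k/N$ colours apiece, so that adjacent vertices can have holes of a common colour.
We do not know the best exponent in Theorem~\ref{thm:decomp}, but it is at least $\frac16$.

\begin{proposition}\label{prop:lower}
Let $t\ge3$ and $k=t^6$.
There is a $k$-regular graph $G$ with $\chi'(G)=k$ such that every partition of $E(G)$ into bipartite subgraphs $B_1,\dots,B_r$ satisfies $r+\sum_i\Delta(B_i)\ge k+t/2$.
\end{proposition}

\begin{proof}
For each pair $i<j$ in $[t]$ take an edge $u_{ij}v_{ij}$, called a \emph{rung}, and list these disjoint rungs in some order.
Add two vertices $v_0$ and $v_\infty$, so that there are $n=t(t-1)+2\le t^2$ vertices.
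For each $i\in[t]$, add new edges, called \emph{connectors}, to form a path $T_i$ from $v_0$ to $v_\infty$ which passes in order through the rungs whose pairs contain $i$.
For $i<j$, the path $T_i$ traverses their common rung from $u_{ij}$ to $v_{ij}$, and $T_j$ traverses it from $v_{ij}$ to $u_{ij}$.
Let $M_i$ be the perfect matching formed by the connectors of $T_i$ and the rungs not on $T_i$.
The graph $G$ is the edge-disjoint union of $t^5$ copies of each $M_i$.

Let $U_a$ consist of $v_0$ and the ends of the first $a$ rungs, for $0\le a\le\binom t2$.
Call a matching \emph{good} if it is perfect and has exactly one edge leaving each $U_a$.
Each $M_i$ is good.
Conversely, a good matching contains the first connector of some $T_i$.
It must then contain the rungs which this connector skips, followed by the next connector of $T_i$, and so on.
So it is a copy of $M_i$.

Write $\sum_i\Delta(B_i)=k+s$, where $s\ge0$.
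We may assume that $s<t/2$.
By K\"onig's theorem, $E(G)$ splits into $k+s$ matchings, each contained in one $B_i$.
If $U$ is $V(G)$ or one of the $U_a$, then $e_G(U)=k\lfloor|U|/2\rfloor$.
Hence at most $sn/2$ of the matchings have fewer than $\lfloor|U|/2\rfloor$ edges inside $U$.
There are at most $n$ such sets $U$, so at most $sn^2/2<t^5$ of the matchings are not good.
The $t^5$ copies of the first connector of $T_i$ lie in different matchings.
Therefore every $M_i$ has a copy inside one of $B_1,\dots,B_r$.

The union of three distinct matchings $M_i,M_j,M_l$, with $i<j$, contains $T_i$ and $T_j$.
These two paths reach $u_{ij}$ from $v_0$ after an odd and an even number of steps respectively, so the union is not bipartite.
Thus $r\ge t/2$.
\end{proof}

So Corollary~\ref{cor:glue} alone cannot give an error of $k^{o(1)}$.
Lemma~\ref{lem:weights} is more flexible, and it suggests the following question.
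Does every $k$-regular $k$-edge colourable graph have a weighting $w:E(G)\to\{0,1\}$ with $\Phi_w\ne0$?
Every $k$-edge colourable graph is a subgraph of such a graph, so a positive answer would give $\ch'(G)\le\chi'(G)+1$ for all $G$.

\end{document}
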